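# The Kodaira dimension of all permutation quotients of the moduli space of pointed hyperelliptic curves

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We work over $\mathbb C$, with $g\ge2$ and $n\ge1$. Birational properties refer to smooth projective models. Let $H_{g,n}$ be the coarse moduli space of hyperelliptic curves of genus $g$ with $n$ ordered marked points. It has dimension $2g-1+n$. Let $\widehat H_{g,n}$ be the cover on which the Weierstrass points are also ordered.

### Previous results

- Schwarz [S1] showed that $\kappa(H_{g,4g+6})\ge0$ and that $H_{g,n}$ is of general type for $n\ge4g+7$.
- Barros and Mullane [BM] carried out the singularity analysis on Hurwitz spaces and proved $\kappa(H_{g,4g+6})=4g+3$. They also proved that $\kappa(\widehat H_{g,n})$ is $-\infty$ for $n\le3$, is $1$ for $n=4$, and is maximal for $n\ge5$.
- $H_{g,n}$ is uniruled for $n\le4g+5$ (Benzo [Be], Agostini–Barros [AB]) and rational for $n\le3g+6$ (Canning–Larson [CL]).
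- For quotients $H_{g,n}/G$ with $G\subset S_n$, the only classification I know concerns the genus two Kuga varieties $H_{2,2q}/(S_2)^q$ (Poon, Salvati Manni and Sankaran [PSS]).

### New results

We determine $\kappa(H_{g,n}/G)$ for every $g$, every $n$ and every $G\subset S_n$.

Given a permutation group, call two labels $a,b$ equivalent if $a=b$ or the transposition $(a\,b)$ lies in the group. The equivalence classes are the **blocks**. The group contains the symmetric group $S_B$ of each block $B$.

**Theorem A.** *Let $G\subset S_n$ be any subgroup, and let $e$ be the number of its blocks of size exactly $g$.*

1. *If $n\le4g+5$, then $H_{g,n}/G$ is rationally connected.*
2. *If some block has size greater than $g$, then $H_{g,n}/G$ is uniruled.*
3. *If $n\ge4g+7$ and all blocks have size at most $g$, then*
$$\kappa(H_{g,n}/G)=2g-1+n-eg.$$
4. *If $n=4g+6$ and all blocks have size at most $g$, then $\kappa(H_{g,n}/G)=4g+3-eg$, with exactly the exceptions in the table below.*
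5. *$H_{g,4g+6}$ carries a nonzero holomorphic form of top degree.*

| $g$ | block sizes (exponents are multiplicities) | $\kappa$ |
|---|---|---|
| 2 | $(2^7)$, $(2^6,1^2)$ | $0$ |
| 3 | $(3^6)$ | $0$ |
| 4 | $(4^5,2)$, $(4^5,1^2)$ | $0$ |
| 5 | $(5^5,1)$ | $-\infty$ |
| 6 | $(6^5)$, $(6^4,5,1)$ | $0$ |

In particular, **$H_{g,n}/G$ is of general type if and only if $n\ge4g+7$ and every block has fewer than $g$ elements.**

The case $G=1$ contains the theorems of Schwarz and Barros–Mullane on $H_{g,n}$. Even in that case, (1) improves uniruledness to rational connectedness, and (5) improves $\kappa\ge0$ to positive geometric genus. Part (5) was known for $g=2$; see [FP].

We deduce (1)–(4) from a theorem that also allows the Weierstrass points to be partly ordered. Label them by a set $R$ of size $N=2g+2$. Label the marked points by a set $P$ of size $n$, and put $I=R\sqcup P$. For a subgroup $\Gamma\subset S_R\times S_P$ and a label $a$ in a block $B$ of $\Gamma$, define
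$$
d_a=\begin{cases} n/2-1-|B|&\text{if }a\in R,\\ N/2-1-|B|=g-|B|&\text{if }a\in P.\end{cases}
$$
Put $J=\{a:d_a>0\}$, $D=\sum_a d_a$ and $d_{\max}=\max_a d_a$.

**Theorem B.** *Let $X=\widehat H_{g,n}/\Gamma$.*

1. *If $d_a<0$ for some $a\in R$, then $X$ is rationally connected.*
2. *If $d_a<0$ for some $a\in P$, then $X$ is uniruled.*
3. *Suppose that all $d_a\ge0$. Suppose also that at least one of $R,P$ either is a single block or has only blocks of size one. Then*
$$
\kappa(X)=\begin{cases}|J|-3&\text{if }2d_{\max}<D,\\ 0&\text{if }2d_{\max}=D,\\ -\infty&\text{if }2d_{\max}>D.\end{cases}
$$

The right side is the dimension of the GIT quotient of $(\mathbb P^1)^I$ by $SL_2$ with weights $d_a$. I make no claim in (3) without the hypothesis on $R,P$. That hypothesis always holds in Theorem A and in the following corollary.

**Corollary C.** *Let $\Gamma\subset S_R$ be any subgroup. Let $b$ be its largest block size and $e$ the number of blocks of size $b$ in $R$. Then $\widehat H_{g,n}/\Gamma$ is rationally connected for $n\le2b+1$, has Kodaira dimension $2g-1+n-eb$ for $n=2b+2$, and is of general type for $n\ge2b+3$.*

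The two classifications in [BM] are the extreme cases $\Gamma=S_R$ and $\Gamma=1$. The corollary also covers all pointed hyperelliptic spin and Prym moduli spaces. In genus two, the even spin, Prym and odd spin spaces have their transitions at $n=8,10,12$, with Kodaira dimensions $5,9,10$.

Section 6 adds a short observation that removes the upper bound on the number of nodes in Schwarz's theorem on nodal curves.

**Method.** Following [BM], we view $\widehat H_{g,n}$ as a cover of a moduli space of pointed rational curves. A logarithmic version of the Reid–Tai age computation gives a criterion for pluricanonical forms to be regular on an arbitrary quotient. We construct such forms as products of differences of coordinates, choosing the exponents by maximizing entropy. The upper bounds come from fibrations in intersections of quadrics and in symmetric products of curves.

## 2. A regularity criterion

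### 2.1. Logarithmic orders

Let $L$ be a function field and $E$ a prime divisor on a smooth model of $L$. For a valuation $w=c\operatorname{ord}_E$ with $c>0$, and a rational $m$-canonical form $\eta$, put
$$A_\eta(w)=c\Big(1+\frac{\operatorname{ord}_E\eta}{m}\Big).$$
By the ramification formula, $A_\eta(w)=A_\eta(w|_{L'})$ if $L/L'$ is finite and $\eta$ comes from $L'$.

Let a finite group $\Gamma$ act faithfully on $L$. The inertia group of $E$ consists of the elements that preserve $\operatorname{ord}_E$ and act trivially on its residue field. It is cyclic, of order $r_E$ say. Call $\eta$ **$\Gamma$-regular** if
$$A_\eta(r_E^{-1}\operatorname{ord}_E)\ge1\quad\text{for every }E.$$
We do not require $\eta$ to be invariant.

The $\Gamma$-regular forms make up a graded ring $\mathcal R$ on which $\Gamma$ acts. The restrictions of the valuations $r_E^{-1}\operatorname{ord}_E$ to $L^\Gamma$ are exactly the divisorial valuations of $L^\Gamma$ with value group $\mathbb Z$. So $\mathcal R^\Gamma$ is the canonical ring of $L^\Gamma$. Since $\mathcal R$ is integral over $\mathcal R^\Gamma$, we obtain:

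> $(*)$ If a nonzero $\Gamma$-regular form of positive degree exists, then $\kappa(L^\Gamma)$ is the transcendence degree of the field generated by ratios of $\Gamma$-regular forms of equal degree.

### 2.2. The cover

From now on $L=\mathbb C(\widehat H_{g,n})$ and $M=\overline M_{0,I}$. Let $z_a\in\mathbb P^1$ be the image of the point labelled $a$ under the hyperelliptic map. Fix three of the $z_a$ to be distinct finite constants. Write the curve as $y^2=\prod_{\alpha\in R}(x-z_\alpha)$, with marked points $(z_i,y_i)$. Then
$$L=\mathbb C(M)(y_i/y_j:\ i,j\in P).$$
The group $S_R\times S_P$ acts compatibly and faithfully on $L$ and $\mathbb C(M)$.

The boundary divisors of $M$ are $\Delta_T=\Delta_{I\setminus T}$, for $2\le|T|\le|I|-2$. Sums over $T$ count each divisor once. We always write
$$k=|T\cap R|,\qquad s=|T\cap P|.$$
Call $T$ **odd** if $k$ is odd and $0<s<n$.

For any $\beta\in R$, the function $(y_i/y_j)^2$ agrees, up to a square in $\mathbb C(M)$, with the product of cross-ratios
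$$h_{ij}=\prod_{\alpha\in R}\frac{(z_i-z_\alpha)(z_j-z_\beta)}{(z_j-z_\alpha)(z_i-z_\beta)}.$$
This is a unit on $M_{0,I}$. Its order along $\Delta_T$ is congruent to $k$ modulo $2$ if $T$ separates $i$ from $j$, and is zero otherwise. Hence $L/\mathbb C(M)$ has ramification index $2$ over the odd $\Delta_T$, and is unramified over every other divisor of $M$.

For a rational pluricanonical form $\eta$ on $M$, write $A_T=A_\eta(\operatorname{ord}_{\Delta_T})$. For a permutation $\sigma$, write $\ell(\sigma)=\sum(l-1)$, summed over its cycle lengths $l$.

**Lemma 1.** *Let $I=I_1\sqcup I_2$ with $|I_1|\ge3$. Let $\eta$ be an $m$-canonical form that is regular on $M_{0,I}$. Assume $A_T\ge0$ for all $T$, and $A_T\ge1$ for all two-element sets $T\subset I_2$. Suppose $\rho=(\tau,\sigma)\in S_{I_1}\times S_{I_2}$ has order $r$ and lies in the inertia group of a divisor $E$ over $M$. Then*
$$A_\eta(\operatorname{ord}_E)\ge r\,\ell(\sigma)/2.$$

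*Proof.* Let $\mathcal U\to M_1=\overline M_{0,I_1}$ be the universal curve. Let $\partial\mathcal U$ be the union of the sections and the singular fibres, and let $\omega^{\log}$ be the relative log canonical bundle. Let $Z$ be the fibre power of $\mathcal U$ over $M_1$ indexed by $I_2$, and put $\partial Z=\bigcup_i\mathrm{pr}_i^{-1}(\partial\mathcal U)$.

The family is log smooth with reduced nodal fibres. So $Z$ is normal, $(Z,\partial Z)$ is toroidal, and there is an exact sequence of vector bundles
$$0\to\Omega^1_{M_1}(\log\partial M_1)|_Z\to\Omega^1_Z(\log\partial Z)\to\bigoplus_{i\in I_2}\mathrm{pr}_i^*\omega^{\log}\to0.$$

There is a birational morphism $M\to Z$, so every component of $\partial Z$ corresponds to some $\Delta_T$. The other divisors of $Z$ outside $M_{0,I}$ are the diagonals, which correspond to two-element sets $T\subset I_2$. By the hypotheses and normality, $\eta$ is a regular section of $m(K_Z+\partial Z)$. It therefore suffices to prove the inequality for a local generator of $K_Z+\partial Z$.

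Choose a closed point $z$ in the centre of $E$ on $Z$. It is fixed by $\rho$. Take a cycle of $\sigma$ of length $l$, and a label $i$ in it. Then $\tau^l$ fixes $\mathrm{pr}_i(z)$. Decomposing into eigenvectors, we find a germ $\theta$ of a log one-form at $\mathrm{pr}_i(z)$ that generates $\omega^{\log}$ and is an eigenvector of $\tau^l$.

The forms $(\rho^j)^*\mathrm{pr}_i^*\theta$, for $0\le j<l$, generate the summands indexed by this cycle. Their complex span has a basis $\theta_1,\dots,\theta_l$ of $\rho$-eigenvectors, whose eigenvalues are the $l$ distinct $l$-th roots of a single number. These eigenvectors for all cycles, together with a basis of log forms from $M_1$, form a basis of $\Omega^1_Z(\log\partial Z)$ at $z$.

In the valuation ring $\mathcal O_E$, choose a uniformizer $t$ with $\rho^*t=\zeta t$, where $\zeta$ is a primitive $r$-th root of unity. By averaging, choose $\rho$-invariant lifts $u_1,u_2,\dots$ of a transcendence basis of the residue field. Let $\Lambda$ be the free $\mathcal O_E$-module with basis $dt/t,du_1,du_2,\dots$. Then $\rho$ acts on $t^\nu\Lambda/t^{\nu+1}\Lambda$ by $\zeta^\nu$.

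Log forms on a toroidal pair are locally combinations of forms $dh/h$ with regular coefficients, so our basis lies in $\Lambda$. Let $\nu_j\ge0$ be the $t$-adic order of $\theta_j$ in $\Lambda$. The eigenvalue of $\theta_j$ is $\zeta^{\nu_j}$. Hence $\nu_1,\dots,\nu_l$ are distinct and congruent modulo $r/l$, which gives
$$\sum_j\nu_j\ge\frac rl\binom l2=\frac{r(l-1)}2.$$
So the wedge product of our basis lies in $t^\nu\det\Lambda$ for some $\nu\ge r\ell(\sigma)/2$. This is the required inequality. ∎

**Proposition 2.** *Let $n\ge4$ and $\Gamma\subset S_R\times S_P$. Let $\eta$ be a pluricanonical form that is regular on $M_{0,I}$. Assume:*

- *(a) $A_T\ge\frac12$ for odd $T$, and $A_T\ge1$ for all other $T$;*
- *(b) $A_{\{a,b\}}\ge2$ whenever $(a\,b)\in\Gamma$.*

*Then the pullback of $\eta$ to $L$ is $\Gamma$-regular.*

*Proof.* Let $E$ be a divisor on a model of $L$. Let $\rho=(\tau,\sigma)$ generate its inertia group, of order $r$, and put $w=r^{-1}\operatorname{ord}_E$. We must show $A_\eta(w)\ge1$.

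The restriction of $w$ to $\mathbb C(M)$ is $c\operatorname{ord}_{E'}$ with $c\ge1/r$, and $\rho$ lies in the inertia group of $E'$. Lemma 1, applied with $(I_1,I_2)=(R,P)$ and with $(P,R)$, gives
$$A_\eta(w)\ge\tfrac12\max(\ell(\sigma),\ell(\tau)).$$
We may therefore assume that each of $\sigma,\tau$ is the identity or a transposition. Then $r\le2$.

Let $A^0$ be the value of $A_\omega(w)$ for a generator $\omega$ of $K_M+\partial M$ at the centre of $w$. Let $\delta_T$ be the value of $w$ on a local equation of $\Delta_T$. Then
$$A_\eta(w)\ge A^0+\sum_TA_T\delta_T,\qquad A^0,\ \delta_T\in\tfrac1r\mathbb Z_{\ge0}.\tag{1}$$
Since $\partial M$ has simple normal crossings, $A^0=0$ only if the centre is a closed boundary stratum.

*Claim: if the centre lies in $\partial M$, then $\sum_T A_T\delta_T\ge1/r$.*

This follows at once from (a), unless exactly one $\delta_T$ is nonzero and this $T$ is odd. In that case choose $i,j\in P$ separated by $T$. The function $h_{ij}$ is a square in $L$ and has odd order along $\Delta_T$. So $r\delta_T$ is even, and the claim follows.

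If $r=1$, the claim and (1) finish the proof.

Let $r=2$. Then $\rho$ fixes the centre pointwise and moves at most four labels. A nontrivial automorphism of $\mathbb P^1$ cannot fix three points, so the centre lies in $\partial M$. If $A^0>0$, the claim again finishes the proof. So assume that the centre is a stratum. It suffices to show that the sum of the $A_T$ with $\delta_T>0$ is at least $2$.

The general stable curve of this stratum has an automorphism $\varphi$ inducing $\rho$ on the labels. Walk along the curve from a fixed label to a moved label $a$. Let $Y$ be the first component whose exit point is not fixed by $\varphi$. Then $\varphi$ preserves $Y$, fixes its entry point, and is nontrivial on $Y$.

No nontrivial automorphism of $\mathbb P^1$ preserves a general set of four or more points while fixing one of them. So $Y$ has exactly three special points, and $\varphi$ exchanges two of them. Let $T_a$ be the set of labels at or beyond these two points. It is a $\rho$-stable set of moved labels, and $\delta_{T_a}>0$. There are three possibilities.

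- $\rho=(a\,b)$. Then $T_a=\{a,b\}$ contributes at least $2$, by (b).
- $\rho=(\alpha\,\beta)(i\,j)$, with $T_\alpha=\{\alpha,\beta\}\subset R$ and $T_i=\{i,j\}\subset P$. Each contributes at least $1$.
- $\rho=(\alpha\,\beta)(i\,j)$ and some $T_a$ equals $\{\alpha,\beta,i,j\}$. This set has $k=2$, so it contributes at least $1$. The two exchanged points are nodes, and each contributes at least $\frac12$. ∎

## 3. The lower bound in Theorem B(3)

Assume that all $d_a\ge0$. This forces $n\ge4$.

### 3.1. Explicit forms

Call the three normalized labels $1,2,3$, and put
$$\Omega=(z_1-z_2)(z_2-z_3)(z_3-z_1)\bigwedge_{a\ne1,2,3}dz_a.$$
This is $\bigwedge_a dz_a$ divided by an invariant volume form of $PGL_2$. So the rational $m$-canonical forms on $M$ are the products of $\Omega^m$ with invariant rational sections of $\mathcal O(-2m,\dots,-2m)$ on $(\mathbb P^1)^I$.

For even $m$, the definition of $d_a$ shows that these forms are exactly
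$$
\eta=\Phi\cdot\prod_{B}\prod_{\{a,b\}\subset B}(z_a-z_b)^m\prod_{\alpha\in R,\ i\in P}(z_i-z_\alpha)^{-m/2}\ \Omega^m.\tag{2}
$$
Here $B$ runs over the blocks, and $\Phi$ is an $SL_2$-invariant rational section of $\mathcal O((md_a)_{a\in I})$.

To compute $A_T$, fix one point of $T$ at $0$ and two points outside $T$, and scale the points of $T$ by a parameter $t$. Then $\Omega$ contributes $t^{|T|-1}\,dt/t$, and
$$
A_T=k+s-1-\frac{ks}2+\sum_B\binom{|T\cap B|}2+\frac{\operatorname{ord}_T\Phi}m.\tag{3}
$$
Here $\operatorname{ord}_T$ is the order along the locus where the points of $T$ coincide.

A **weighting** is a real symmetric matrix $W=(W_{ab})_{a,b\in I}$ with nonnegative entries, zero diagonal and row sums $d_a$. For rational $W$ and sufficiently divisible $m$, let $\eta_W$ be the form (2) with
$$\Phi=\Phi_W=\prod_{a<b}(z_a-z_b)^{mW_{ab}}.$$
It is regular on $M_{0,I}$. The last term of (3) becomes $\sum_{\{a,b\}\subset T}W_{ab}$. We use this expression to define $A_T$ for real weightings as well.

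By (3), every $\eta_W$ satisfies condition (b) of Proposition 2.

Call $T$ **central** if $3\le k\le N-3$ and $3\le s\le n-3$. Condition (a) holds automatically when $T$ is not central. Indeed, after passing to the complement we have $k\le2$ or $s\le2$. For $k=0,1,2$, formula (3) gives $A_T\ge s-1,\ s/2,\ 1$ respectively, and symmetrically for $s\le2$. So $A_T\ge1$ unless $k=s=1$. In that case $T$ is odd and $A_T\ge\frac12$.

Thus **$\eta_W$ is $\Gamma$-regular as soon as $A_T\ge1$ for all central $T$.**

### 3.2. Choosing the weighting

For $T\subset I$ and $0<p<1$, let $\xi\in\mathbb R^I$ have entries $1-p$ on $T$ and $-p$ off $T$. Put $\mu=p(1-p)$ and $\xi(B)=\sum_{a\in B}\xi_a$.

**Lemma 3.** *If $2d_{\max}>D$, there is no weighting. Otherwise there is a weighting $W$ such that*
$$\xi^{\mathsf t}W\xi\ge-2\mu\,d_{\max}\quad\text{for all }T\text{ and }p.\tag{4}$$
*If $2d_{\max}=D$, then $W$ is rational and is the only weighting. If $2d_{\max}<D$, then $W_{ab}>0$ for all distinct $a,b\in J$, and (4) is strict whenever $T$ and $I\setminus T$ each contain at least two elements of $J$.*

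*Proof.* In any weighting, the pairs not containing $a$ have total weight $D/2-d_a$. This proves the first assertion. If $2d_a=D$, it also shows that the only weighting has $W_{ab}=d_b$ for $b\ne a$ and vanishes on all other pairs. For this weighting, (4) follows from $\xi_a\xi_b\ge-\mu$.

Suppose $2d_{\max}<D$. The vectors $\mathbf e_a+\mathbf e_b$, for distinct $a,b\in J$, span the cone
$$\Big\{x\in\mathbb R^J:\ 0\le2x_a\le\sum_bx_b\ \text{ for all }a\Big\},$$
which is the cone over the second hypersimplex. The vector $(d_a)_{a\in J}$ lies in its interior. So some weighting is positive on all pairs in $J$.

We use the standard entropy argument from matrix scaling. Choose $W$ maximizing $-\sum W_{ab}\log W_{ab}$ on the compact set of weightings. Since $-x\log x$ has slope $+\infty$ at $0$, the maximizer is positive on all pairs in $J$. Lagrange multipliers then give
$$W_{ab}=u_au_b\quad(a\ne b),$$
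where $u_a>0$ on $J$ and $u_a=0$ off $J$.

Let $U=\sum_{a\in T}u_a$ and $U'=\sum_{a\notin T}u_a$. If $UU'=0$, then $\xi^{\mathsf t}W\xi\ge0$. Otherwise, let $x\le1$ be the largest of the numbers $u_a/U$ for $a\in T$ and $u_a/U'$ for $a\notin T$. Then $\sum_{a\in T}u_a^2\le xU^2$ and $\sum_{a\notin T}u_a^2\le xU'^2$. Hence
$$
\xi^{\mathsf t}W\xi\ \ge\ (1-x)\big((1-p)^2U^2+p^2U'^2\big)-2\mu UU'\ \ge\ -2\mu\,xUU'.
$$
If the label $a$ attains $x$, then $xUU'$ is the sum of the $W_{ab}$ with $b$ on the opposite side from $a$. This is at most $d_a$. It is smaller than $d_a$ if the side of $a$ contains another element of $J$. ∎

We next express $A_T$ through $\xi$. Let $T$ be central, let $V$ be either $R$ or $P$, and put $v=|V|$ and $v'=|I\setminus V|$. Both are at least $6$. Choose
$$p=\frac{|T\cap V|-1}{v-2}.$$
Then
$$\xi(V)=1-2p,\qquad \mu\ge\frac{2(v-4)}{(v-2)^2}\ge\frac2{v+2}.\tag{5}$$
The last inequality is equivalent to $v\ge6$.

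**Lemma 4.** *With this choice of $p$, every weighting satisfies*
$$2A_T=(N+n-4)\mu-1+\sum_B\xi(B)^2+\xi^{\mathsf t}W\xi.\tag{6}$$

*Proof.* Let $Q=W+\sum_B\mathbf 1_B\mathbf 1_B^{\mathsf t}$. Its row sums are $n/2-1$ on $R$ and $N/2-1$ on $P$. Formula (3) reads
$$2A_T=\mathbf 1_T^{\mathsf t}Q\mathbf 1_T-(k-1)(s-1)-1.$$
Since $\xi=\mathbf 1_T-p\mathbf 1_I$,
$$\xi^{\mathsf t}Q\xi=\mathbf 1_T^{\mathsf t}Q\mathbf 1_T-p\big(k(n-2)+s(N-2)\big)+p^2(Nn-N-n).$$
Subtracting gives
$$2A_T-\xi^{\mathsf t}Q\xi=(N+n-4)\mu-1-\big(k-1-p(N-2)\big)\big(s-1-p(n-2)\big).$$
One factor of the last product vanishes by the choice of $p$. ∎

### 3.3. Proof of the lower bound

Assume $2d_{\max}\le D$ and take $W$ from Lemma 3. Let $V\in\{R,P\}$ be as in the hypothesis of Theorem B(3). We show that every central $T$ satisfies $A_T\ge1$, with strict inequality if $2d_{\max}<D$. Note that $2d_a\le v-4$ for $a\notin V$.

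*Case 1: $V$ is a single block.* On $V$ we have $2d_a=v'-2-2v$, so $v'\ge2v+2$. Also $\xi(V)^2=1-4\mu$. By (4), (5) and (6),
$$
2A_T\ge(v+v'-8-2d_{\max})\mu\ge\min(3v-6,\ v'-4)\,\mu\ge(2v-2)\mu>2.
$$

*Case 2: all blocks in $V$ have size one.* Since $\xi_a^2=\mu+(1-2p)\xi_a$, we have
$$\sum_{a\in V}\xi_a^2=v\mu+(1-2p)^2=1+(v-4)\mu.$$
Moreover $2d_{\max}\le\max(v,v')-4$. So
$$
2A_T\ge(2v+v'-8-2d_{\max})\mu\ge\big(v+\min(v,v')-4\big)\mu\ge(v+2)\mu\ge2.
$$
Here $V\subset J$, because $2d_a=v'-4>0$ on $V$. Both $T$ and its complement contain at least three elements of $V$. So the first inequality is strict when $2d_{\max}<D$.

If $2d_{\max}=D$, then $W$ is rational and $\eta_W$ is $\Gamma$-regular. Hence $\kappa(X)\ge0$ by $(*)$.

If $2d_{\max}<D$, the inequalities are strict, so $\eta_{W'}$ is $\Gamma$-regular for every rational weighting $W'$ near $W$. Such weightings exist because the row sums are rational, and they are positive on all pairs in $J$.

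Fix one such $W'$ and take distinct $a,b,c,f\in J$. Add a small rational $\varepsilon$ to the weights of $\{a,b\}$ and $\{c,f\}$, and subtract it from those of $\{a,c\}$ and $\{b,f\}$. This gives another $\Gamma$-regular form. In a common degree $m$, the ratio of the two forms is
$$\pm\left(\frac{(z_a-z_b)(z_c-z_f)}{(z_a-z_c)(z_b-z_f)}\right)^{m\varepsilon}.$$
The cross-ratios of the points in $J$ generate a field of transcendence degree $|J|-3$. By $(*)$, we get $\kappa(X)\ge|J|-3$. ∎

## 4. Completion of the proof of Theorem B

Intersections of diagonal hypersurfaces similar to the following occur in arithmetic constructions of Yamagishi [Y] and Salami [Sa].

**Lemma 5.** *Let $B\subset R$ have size $b\ge1$, and let $n\ge b+2$. The general fibre of*
$$\widehat H_{g,n}/S_B\dashrightarrow M_{0,I\setminus B}$$
*is birational to a smooth connected complete intersection $F$ of $n-b-1$ diagonal quadrics in $\mathbb P^{n-1}$. In particular, $K_F=\mathcal O_F(n-2b-2)$.*

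*Proof.* Fix general points $z_a$ for $a\notin B$, and put $f_0=\prod_{\alpha\in R\setminus B}(x-z_\alpha)$. A general point of the fibre is a polynomial $q$ of degree at most $b$, together with numbers $y_i$ satisfying
$$y_i^2=f_0(z_i)\,q(z_i)\qquad(i\in P).$$
These data are taken up to $(q,y)\sim(\lambda^2q,\lambda y)$. By Lagrange interpolation, $y$ determines $q$, and $q$ exists exactly when
$$
\sum_{i\in P}\frac{z_i^{\,j}\,y_i^2}{f_0(z_i)\prod_{l\in P\setminus\{i\}}(z_i-z_l)}=0\qquad(0\le j\le n-b-2).
$$
These equations define $F$.

At any point of $F$ we have $q\ne0$, so at most $b$ of the $y_i$ vanish. The columns of the Jacobian matrix with $y_i\ne0$ are nonzero multiples of distinct Vandermonde columns. There are at least $n-b$ of them, so the Jacobian has full rank. Thus $F$ is a smooth complete intersection of dimension $b\ge1$, and it is connected. Adjunction gives $K_F$. ∎

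**Proof of B(1).** The hypothesis says that $n\le2b+1$ for some block $B\subset R$ of size $b$. Then $X$ is dominated by $\widehat H_{g,2b+1}/S_B$. By Lemma 5, this space is fibred over a rational variety, with general fibre birational to a smooth Fano variety.

Smooth Fano varieties are rationally connected [Ca, KMM]. A variety with rationally connected base and general fibre is rationally connected [GHS]. Hence $X$ is rationally connected. ∎

**Proof of B(2).** Some block $B\subset P$ has size $b>g$. The space $\widehat H_{g,n}/S_B$ is swept out by generically finite images of the varieties $\operatorname{Sym}^bC\times C^{n-b}$. These are uniruled, since every divisor of degree $b>g$ moves in a pencil. So $\widehat H_{g,n}/S_B$ is uniruled, and so is its generically finite image $X$. ∎

**Proof of the upper bound in B(3).**

*Case 1: $d_\alpha>0$ for all $\alpha\in R$.* Then $d_\alpha\ge\frac12$ on $R$. We first check that $2d_{\max}<D$, meaning that each weight is smaller than the sum of the others.

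For $i\in P$ we have $d_i\le g-1<N/2\le\sum_{\alpha\in R}d_\alpha$. For $\alpha\in R$ we use the hypothesis on the blocks.

- If $R$ is one block or has only blocks of size one, its $N\ge6$ weights are equal and positive.
- If $P$ has only blocks of size one, then $d_\alpha<n\le n(g-1)=\sum_{i\in P}d_i$.
- If $P$ is one block, then $n\le g$. So $d_\alpha<g/2<(N-1)/2\le\sum_{\beta\in R\setminus\{\alpha\}}d_\beta$.

It remains to show $\kappa(X)\le|J|-3$. Let $\Gamma'=\prod_{B\subset P}S_B\subset\Gamma$. The general fibre of $\widehat H_{g,n}/\Gamma'\to M_{0,R}$ is birational to a finite quotient of $\prod_{B\subset P}\operatorname{Sym}^{|B|}C$.

The factors with $|B|=g$ are birational to abelian varieties. The other factors have total dimension $|J\cap P|$. So the fibre has Kodaira dimension at most $|J\cap P|$. The easy addition inequality gives
$$\kappa(X)\le\kappa(\widehat H_{g,n}/\Gamma')\le N-3+|J\cap P|=|J|-3.$$

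*Case 2: $d_\alpha=0$ on some block $B\subset R$.* Then $n=2|B|+2$, so the fibre $F$ in Lemma 5 has trivial canonical bundle.

Let $\eta$ be a holomorphic $m$-canonical form on $X$, with $m$ even, and pull it back to $\widehat H_{g,n}/S_B$. On a general fibre it is a multiple of the $m$-th power of the volume form of $F$. The sign changes of the $y_i$ act trivially on the base and by $\pm1$ on this volume form, so they fix $\eta$. They generate $\operatorname{Gal}(L/\mathbb C(M))$. Hence $\eta$ descends to $M$ and has the shape (2).

We claim that $\Phi$ has no poles on $(\mathbb P^1)^I$. It has none off the diagonals, since the cover is unramified over $M_{0,I}$. Let $T=\{a,b\}$. Since $\eta$ is $\Gamma$-regular, we have the following bounds.

- If $a\in R$ and $b\in P$, the ramification index over $\Delta_T$ is $2$, so $A_T\ge\frac12$.
- If $a,b$ both lie in $R$ or both lie in $P$, the cover is unramified over $\Delta_T$, so $A_T\ge1$.
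- If moreover $(a\,b)\in\Gamma$, then $A_T\ge2$, because $(a\,b)$ lies in the inertia group of a divisor over $\Delta_T$. For $a,b\in P$, take the divisor where the two marked points coincide. For $a,b\in R$, normalize three other labels. Then $(a\,b)$ exchanges $z_a,z_b$ and fixes the remaining $z_c$ and all $y_i/y_j$, so any divisor over $\Delta_T$ will do.

In each case, (3) gives $\operatorname{ord}_T\Phi\ge0$. This proves the claim.

By the first fundamental theorem of invariant theory for $SL_2$, the section $\Phi$ is a linear combination of products $\Phi_W$. Now apply Lemma 3.

- If $2d_{\max}>D$, there are no weightings, so $\kappa(X)=-\infty$.
- If $2d_{\max}=D$, there is only one weighting, so $\kappa(X)\le0$.
- If $2d_{\max}<D$, all ratios of such sections are functions on $M_{0,J}$, so $\kappa(X)\le|J|-3$.

Together with Section 3, this proves Theorem B. ∎

## 5. Proofs of Theorem A and Corollary C

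**Theorem A(1)–(3).** Take $\Gamma=S_R\times G$. Then $R$ is a single block, and $d_\alpha=(n-4g-6)/2$ on $R$. Parts (1) and (2) follow from B(1) and B(2). In part (3) we have $2d_{\max}<D$ by Case 1 of Section 4, and $|J|=2g+2+n-eg$. Now apply B(3).

**Theorem A(4).** Here $J$ is the union of the blocks of $G$ of size less than $g$. So
$$|J|=4g+6-eg\equiv6\pmod g.$$
If $2d_{\max}<D$, then B(3) gives the stated formula. We list the cases with $2d_{\max}\ge D$.

If $J=\emptyset$, then $g\mid6$ and $\kappa=0$. This gives $(2^7)$, $(3^6)$ and $(6^5)$.

Otherwise $2d_a\ge D$ for some $a\in J$. If the block of $a$ has at least two elements, it must equal $J$ and have size two. Then $g>2$ and $g\mid4$. This gives $(4^5,2)$, with $\kappa=0$.

If the block of $a$ is a singleton, then $d_a=g-1$. Any other block in $J$, of size $b$, has total weight $b(g-b)\ge g-1$, with equality only for $b\in\{1,g-1\}$. This leaves three possibilities.

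- $J=\{a\}$. Then $g=5$, the block sizes are $(5^5,1)$, and $\kappa=-\infty$.
- $J$ consists of two singletons. Then $g\mid4$, giving $(2^6,1^2)$ and $(4^5,1^2)$, with $\kappa=0$.
- $g\ge3$ and $J$ has block sizes $(g-1,1)$. Then $g\mid6$, giving $(3^5,2,1)$ and $(6^4,5,1)$, with $\kappa=0$.

For $(3^5,2,1)$ the general formula already gives $0$. The other cases are those in the table.

**Theorem A(5).** Take $n=4g+6$ and $\Gamma=S_R$, so that $d_a=0$ on $R$ and $d_a=g-1$ on $P$. Partition $P$ into four sets of size $g$ and three pairs. Let $W_{ij}=1$ for distinct $i,j$ in one of the four sets, let $W_{ij}=g-1$ on each of the three pairs, and let all other entries vanish. This is a weighting.

Normalize three labels of $P$, and put
$$
\omega=\frac{\prod_{i<j}(z_i-z_j)^{W_{ij}}\ \prod_{\alpha<\beta}(z_\alpha-z_\beta)}{\prod_{i\in P}y_i}\ \Omega,
$$
with $i,j\in P$ and $\alpha,\beta\in R$. Since $n$ is even, $\omega$ is defined over $L$. It is $S_R$-invariant, because the Vandermonde product and $\Omega$ are both alternating. So $\omega$ is a rational top form on $H_{g,n}$, and $\omega^2=\eta_W$ with $m=2$.

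For central $T$, formula (6) with $V=R$ gives
$$2A_T=6g\mu+\sum_{i\in P}\xi_i^2+\xi^{\mathsf t}W\xi.$$
Each of the four sets contributes a square to the last two terms. Each of the three pairs contributes at least $-2(g-1)\mu$. Hence $2A_T\ge6\mu>0$. All other $A_T$ are positive by §3.1.

Inequality (1) now gives $A_\omega(w)>0$ for every divisorial valuation $w$. For a prime divisor $E$ on a smooth model of $H_{g,n}$, this says that the integer $1+\operatorname{ord}_E\omega$ is positive. So $\omega$ is holomorphic. ∎

**Corollary C.** All blocks in $P$ have size one and weight $g-1$. For $n\le2b+1$, apply B(1).

For $n\ge2b+2$, all weights are nonnegative. We have $2d_{\max}<D$, because $n\ge4$ and $d_\alpha<n(g-1)$ on $R$. Finally, $|J|=N+n-eb$ if $n=2b+2$, and $J=I$ if $n\ge2b+3$. Apply B(3). ∎

## 6. A complement on nodal curves

Let $N_{g,n}=M_{g,2n}/\big((\mathbb Z/2)^n\rtimes S_n\big)$ be the moduli space of $n$-nodal curves of geometric genus $g$. Schwarz [S1, S2] proved that it is of general type for $g\ge24$. For $5\le g\le23$ she proved this in an explicit nonempty range $n_{\min}(g)\le n\le n_{\max}(g)$, where $n_{\min}(g)\le9$. She asked whether the upper bound is needed.

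**Proposition 6.** *For $5\le g\le23$, the space $N_{g,n}$ is of general type for every $n\ge n_{\min}(g)$. In particular, $N_{g,n}$ is of general type whenever $g\ge5$ and $n\ge9$.*

*Proof.* By [S3], whether a quotient $M_{g,m}/G$ is of general type depends only on the transpositions in $G$. The transpositions in $(\mathbb Z/2)^n\rtimes S_n$ are those of $(\mathbb Z/2)^n$. So $N_{g,n}$ is of general type if and only if $X_n=M_{g,2n}/(\mathbb Z/2)^n$ is.

Forgetting the last pair gives a map $X_{n+1}\to X_n$. Its general fibre is birational to $\operatorname{Sym}^2C$, which is of general type for $g\ge3$. Kodaira dimension is subadditive for fibrations whose general fibre is of general type [K]. Hence $\kappa(X_{n+1})\ge\kappa(X_n)+2$. Induction from $n=n_{\min}(g)$ completes the proof. ∎
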